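\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aVal}{\mathrm{aVal}}
\newcommand{\cVal}{\mathrm{cVal}}
\newcommand{\hope}{\mathrm{hope}}

\title{Maximal uniform chains of strategies in\\ $\omega$-regular and mean-payoff games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In quantitative games on finite graphs, a strategy need not be dominated by an admissible one. Basset, Jecker, Pauly, Raskin and Van den Bogaard showed that in generalised safety/reachability games, every finite-memory strategy is at least dominated by a maximal chain of strategies that an automaton with one counter describes. They suggested an extension to $\omega$-regular objectives.

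We show that with their automata the extension fails, already for LimSup games with three payoffs. It holds once the automata have nested counters that can be reset, and it holds for mean-payoff games with one energy counter. In both cases every uniform chain, and not only every single strategy, is dominated by a maximal uniform chain. For $\omega$-regular payoffs we determine exactly how many counters are needed, and we show that deciding maximality is polynomial-time equivalent to solving parity games.
\end{abstract}

\section{Introduction}

Reactive synthesis is usually phrased as the search for a winning strategy in a game on a finite graph. When there are more than two payoffs, or when the environment is not hostile, good strategies have to be singled out in another way. Dominance does so without any assumption on the other players: one discards a strategy if another is never worse and sometimes better. The remaining strategies are called \emph{admissible}. For boolean objectives nothing is lost, since each discarded strategy is dominated by an admissible one~\cite{Berwanger}.

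With three payoffs this is false~\cite{BPRS}. In the \emph{Help-me?} game, the protagonist can at any time stop with payoff~$1$, or ask for help that would give him payoff~$2$. Asking forever in vain gives~$0$. Asking $n+1$ times dominates asking $n$ times, and no admissible strategy dominates these strategies.

Basset, Jecker, Pauly, Raskin and Van den Bogaard~\cite{BJPRV} proposed to treat such a \emph{chain} of strategies as one rational behaviour. They call a chain \emph{uniform} if a single automaton, with a counter running down from $n$, realizes its $n$-th member. Their main theorem concerns generalised safety/reachability games, where the payoff depends only on which leaf, if any, is reached. It states that every finite-memory strategy is dominated by an admissible finite-memory strategy or by a maximal uniform chain. They conclude by suggesting that their results extend to $\omega$-regular objectives.

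\paragraph{Our contributions.}
We settle this question for the main theorem, and treat mean-payoff games as well. An $\omega$-regular game can be presented by colouring its vertices and giving a map $f$ from the largest colour seen infinitely often to the payoff. We attach to $f$ an explicit number $\iota(f)$, which counts alternations of $f$ around a threshold (Definition~\ref{def:iota}).

Our main result is Theorem~\ref{thm:main}. In an $\omega$-regular game, every uniform chain is dominated by a maximal chain realized by a \emph{nested automaton of index $\iota(f)$}, which has $\lceil \iota(f)/2\rceil$ counters. In a mean-payoff game the same holds with one energy counter. This covers all the payoffs Inf, Sup, LimInf, LimSup and mean-payoff studied in~\cite{BPRS}. The theorem of~\cite{BJPRV} is a special case, in which $\iota(f)\le1$ and the given chain is constant.

The index $\iota(f)$ is optimal for every $f$, and no nested automata suffice for mean-payoff games (Theorem~\ref{thm:lower}). Hence the automata of~\cite{BJPRV} suffice for all games with payoff map $f$ exactly when $\iota(f)\le 1$, and the literal extension of their theorem is false.

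Finally, dominance between chains given by nested automata is decidable in \textsc{PTime} (Theorem~\ref{thm:dom}). Deciding maximality is polynomial-time equivalent to solving parity games, and is in \textsc{PTime} for the games of~\cite{BJPRV} (Theorem~\ref{thm:maxdec}).

The proofs describe a chain by a finite object that we call a \emph{plan}. It consists of the strategy to which the chain converges, and of the payoff that the members of the chain guarantee. We improve plans by finitely many explicit steps.

\paragraph{Related work.}
Apart from~\cite{BJPRV}, the closest work is that of Pauly~\cite{Pauly}, who studies decision problems for automata and games with several counters that cannot be reset. We know of no earlier extension of the existence theorem of~\cite{BJPRV}.

Several ingredients below are known. The description of dominance by values is from~\cite{BPRS,BJPRV}, and so is the idea of restarting a strategy to keep cooperation possible. Nested counters appear in~\cite{Kirsten}. They are used to approximate parity conditions by safety conditions in~\cite{BJW}, and energy counters do the same for mean-payoff conditions~\cite{BFLMS}. Our lower bound uses alternating loops in the manner of Wagner~\cite{Wagner}. Lemma~\ref{lem:round}(1) uses a switching argument of Hunter and Raskin~\cite{HR}.

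\section{Background}

\subsection{Games on finite graphs}

A game consists of a finite directed graph $G=(V,E)$ without dead ends, an initial vertex $v_0$, and a payoff function $p$ on infinite paths. Each vertex belongs to the \emph{protagonist}, who receives the payoff, or to the \emph{antagonist}, who stands for all other players. \emph{Histories} and \emph{outcomes} are the finite and infinite paths from $v_0$, or from another vertex when we say so. A \emph{lasso} is an ultimately periodic path. Cycles need not be simple.

\paragraph{Strategies.}
A strategy $\sigma$ chooses a successor after each history that ends in a vertex of the protagonist. The histories compatible with $\sigma$ are the \emph{$\sigma$-histories}. Two strategies \emph{agree at} $h$ if they choose the same successor there, or if the antagonist moves at $h$.

A \emph{finite-memory} strategy is given by a Mealy automaton. It has a finite memory $M$, an initial memory state $m_0$, and update and move functions of $(m,v)\in M\times V$. The pairs reachable from $(m_0,v_0)$ under the strategy form its \emph{graph}, and we call them \emph{states}. We identify the compatible histories with the finite paths of this graph from $(m_0,v_0)$.

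\paragraph{Payoffs.}
In a \emph{priority game}, vertices have colours in $\{1,\dots,d\}$, and there is a \emph{payoff map} $f:\{1,\dots,d\}\to\mathbb Q$. The payoff of a path is $f(c)$, where $c$ is the largest colour seen infinitely often. \emph{LimInf} and \emph{LimSup} games are those where $f$ is decreasing and increasing, respectively. A generalised safety/reachability game is a LimInf game in which all vertices other than leaves have a colour of payoff~$0$. In a \emph{mean-payoff game}, vertices have weights $w:V\to\Z$, and the payoff is the limit inferior of the average weight.

A game is \emph{$\omega$-regular} if $p$ takes finitely many values, each on an $\omega$-regular set. The latest appearance record~\cite{GH} turns such a game into a priority game, as follows. Take a deterministic automaton in which the set $I$ of states visited infinitely often determines the payoff. At each step, let $S$ be the set of states seen since the previous visit to the current state, that state included. Output the colour $(|S|,\text{payoff of }S)$, and order colours lexicographically. Eventually $S\subseteq I$, and $S=I$ infinitely often, so the largest recurring colour gives the payoff. Taking the product of $G$ with this device affects neither dominance nor finiteness of memory.

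From now on, every game is a priority game or a mean-payoff game. In both cases $p$ is \emph{prefix-independent}: changing a finite prefix does not change the payoff. In a finite graph, the least and the greatest payoff of an infinite path from a given node are attained by lassos with simple loops.

\paragraph{Values.}
For a $\sigma$-history $h$, let $\aVal(h,\sigma)$ and $\cVal(h,\sigma)$ be the infimum and the supremum of the payoffs of the outcomes of $\sigma$ that extend $h$. As $h$ grows, the first cannot decrease and the second cannot increase. Let $\aVal(v)$ be the best payoff that the protagonist can guarantee from $v$. For a history or a state, $\aVal$ refers to its current vertex.

The protagonist has a positional strategy that guarantees $\aVal(v)$ from every $v$. In a mean-payoff game, $\aVal(v)$ is the mean weight of a simple cycle of $G$. These facts follow from the positional determinacy of parity and mean-payoff games~\cite{EJ,EM}.

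\subsection{Dominance and chains}

We write $\sigma\preceq\tau$, and say that $\tau$ \emph{dominates} $\sigma$, if $\tau$ obtains at least the payoff of $\sigma$ against every strategy of the antagonist. Thus dominance is meant weakly. A strategy $\sigma$ is \emph{admissible} if $\sigma\preceq\tau$ implies $\tau\preceq\sigma$. Two strategies \emph{split} at $h$ if $h$ is compatible with both and they do not agree at $h$.

\begin{lemma}[cf.~\cite{BPRS,BJPRV}]\label{lem:split}
We have $\sigma\preceq\tau$ if and only if $\cVal(h,\sigma)\le\aVal(h,\tau)$ whenever $\sigma$ and $\tau$ split at $h$. In that case $\aVal(h,\sigma)\le\aVal(h,\tau)$ and $\cVal(h,\sigma)\le\cVal(h,\tau)$ for all $h$ compatible with both.
\end{lemma}
\begin{proof}
Against a fixed antagonist, the two outcomes are equal or part at a split. Conversely, any outcome of $\sigma$ and any outcome of $\tau$ through a split are produced by one strategy of the antagonist. For the last claim, an antagonist leads $\sigma$ through $h$ if and only if he leads $\tau$ through $h$.
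\end{proof}

A \emph{chain} is a sequence $\sigma_0\preceq\sigma_1\preceq\cdots$ of finite-memory strategies. A single strategy is identified with a constant chain. We write $C\sqsubseteq D$, and say that $D$ dominates $C$, if each member of $C$ is dominated by a member of $D$. The chain $C$ is \emph{maximal} if $C\sqsubseteq D$ implies $D\sqsubseteq C$.

This is the notion of maximality in the main theorem of~\cite{BJPRV}. Longer chains add nothing, as there are countably many finite-memory strategies. If arbitrary strategies are allowed, a chain need not be dominated by a maximal one~\cite[Section~3.2]{BJPRV}.

Call $v$ \emph{promising} if some lasso from $v$ has payoff greater than $\aVal(v)$ and visits only vertices $u$ with $\aVal(u)\ge\aVal(v)$. For such $v$, let $\eta_v$ follow a shortest such lasso, and switch to the optimal positional strategy if the antagonist leaves it. For the other $v$, let $\eta_v$ be the optimal positional strategy.

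\begin{lemma}\label{lem:eta}
\begin{enumerate}
\item The strategy $\eta_v$ guarantees $\aVal(v)$ from $v$. If $v$ is promising, then $\cVal(v,\eta_v)>\aVal(v)$.
\item If $v$ is not promising and $\sigma$ guarantees $\aVal(v)$ from $v$, then $\cVal(v,\sigma)=\aVal(v)$.
\item If a maximal chain has a greatest member, then that member is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds because a move of the antagonist never decreases $\aVal$. For (2), the outcomes of $\sigma$ stay in the subgraph where $\aVal\ge\aVal(v)$, and a lasso attains the best payoff in that subgraph.

For (3), let $\sigma$ be the greatest member, and suppose that $\sigma\preceq\tau$ and $\tau\not\preceq\sigma$ for an arbitrary strategy $\tau$. At some split $h$, ending in $v$ say, we have
\[
\aVal(h,\sigma)<\cVal(h,\tau)\quad\text{and}\quad\cVal(h,\sigma)\le\aVal(h,\tau)\le\aVal(v).
\]
Switching from $\sigma$ to $\eta_v$ at $h$ gives a finite-memory strategy $\sigma'\succeq\sigma$. If $\aVal(h,\sigma)<\aVal(v)$, then $\sigma'\not\preceq\sigma$. Otherwise $\aVal(h,\tau)=\aVal(v)<\cVal(h,\tau)$, so $v$ is promising, and again $\sigma'\not\preceq\sigma$. This contradicts maximality.
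\end{proof}

\section{Plans and maximal chains}

\subsection{The chain of a plan}

A finite-memory strategy is \emph{$b$-flat from $v$} if all its outcomes from $v$ have payoff exactly $b$.

\begin{definition}
Let $\theta$ be a finite-memory strategy with graph $Q$, and let $g:Q\to\mathbb Q$ be nondecreasing along edges. In a priority game we require the values of $g$ to be values of $f$. An infinite path of $Q$ is \emph{good} if its payoff is at least the eventual value of $g$ on it, and \emph{bad} otherwise. A state $q$ is an \emph{exit} if there is a $g(q)$-flat strategy from its vertex. The pair $(\theta,g)$ is a \emph{plan} if every bad path visits exits infinitely often.
\end{definition}

We apply notions defined for states to $\theta$-histories through the state that they reach.

\begin{example}
In the \emph{Help-me?} game, let $\theta$ always ask for help and let $g=1$. Asking forever in vain is bad. The vertex where the protagonist may stop is an exit, so $(\theta,g)$ is a plan.
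\end{example}

Fix a plan, and a flat strategy for each exit. A \emph{branch} of a set $L$ of $\theta$-histories is an outcome all of whose prefixes lie in $L$. The set $L$ is \emph{safe} if it is regular and prefix-closed, and all its branches are good. Finite prefix-closed sets are safe, and so is the union of two safe sets. Let $\partial L$ be the set of $\theta$-histories outside $L$ whose proper prefixes all lie in $L$.

For a safe set $L$, the finite-memory strategy $\theta_L$ follows $\theta$ until it reaches an exit with a history outside $L$. There it \emph{quits}, that is, it switches for good to the flat strategy of that exit.

Let $\widehat L\supseteq L$ be the set of $\theta$-histories such that $\theta_L$ quits neither at them nor before. A branch of $\widehat L$ is a branch of $L$ or visits exits only finitely often. So $\widehat L$ is safe. Moreover $\theta_{\widehat L}=\theta_L$, and $\partial\widehat L$ consists of the histories at which $\theta_L$ quits.

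\begin{lemma}\label{lem:basic}
Let $L\subseteq L'$ be safe.
\begin{enumerate}
\item $\aVal(h,\theta_L)\ge g(h)$ for all $h\in L\cup\partial L$. In particular $g\le\aVal$ on $Q$.
\item If $\tau$ agrees with $\theta$ on $L$, and $\cVal(h,\tau)\le g(h)$ for all $h\in\partial L$, then $\tau\preceq\theta_{L'}$.
\item $\theta_L\preceq\theta_{L'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An outcome of $\theta_L$ through $h$ is a branch of $\widehat L$, hence good, or has payoff $g(h')$ for an extension $h'$ of $h$.

(2) A split $h$ of $\tau$ and $\theta_{L'}$ lies outside $L$ and has a prefix $h'\in\partial L$. As $\partial L\subseteq L'\cup\partial L'$,
\[
\cVal(h,\tau)\le\cVal(h',\tau)\le g(h')\le\aVal(h',\theta_{L'})\le\aVal(h,\theta_{L'}).
\]

(3) Apply (2) to $\theta_L$ and the sets $\widehat L\subseteq\widehat{L'}$.
\end{proof}

There are countably many safe sets. So there is an increasing sequence $(L_n)$ of safe sets such that each safe set is contained in some $L_n$. We call it \emph{exhaustive}, and call $(\theta_{L_n})_{n\in\N}$ \emph{the chain of the plan}. Up to mutual dominance it does not depend on the sequence. Dominance and maximality of plans refer to their chains.

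A chain $(\tau_n)$ \emph{matches} the plan at a $\theta$-history $h$ if, for all large $n$, the strategy $\tau_n$ is compatible with $h$, agrees with $\theta$ at $h$, and satisfies $\aVal(h,\tau_n)=g(h)$.

\begin{lemma}\label{lem:capture}
Let $\tau$ be a member of a chain $(\tau_n)$. Let $K(\tau)$ be the set of histories $h$ compatible with $\theta$ and $\tau$ such that $\cVal(h,\tau)>g(h)$. If the chain matches the plan on all of $K(\tau)$, then $K(\tau)$ is safe and $\tau\preceq\theta_{K(\tau)}$.
\end{lemma}
\begin{proof}
The set $K=K(\tau)$ is prefix-closed by monotonicity, and regular because $\tau$ and $\theta$ have finite memory. If $\tau$ disagreed with $\theta$ at $h\in K$, it would split from $\tau_n$ at $h$ for large $n$. This would give $\cVal(h,\tau)\le\aVal(h,\tau_n)=g(h)$, which is false. So $\tau$ agrees with $\theta$ on $K$, and therefore $\cVal(h,\tau)\le g(h)$ on $\partial K$.

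Suppose that a branch $\rho$ of $K$ is bad. Choose a prefix $h$ with $g(h)>p(\rho)$, and $\tau_n\succeq\tau$ with $\aVal(h,\tau_n)=g(h)$. Then $\rho$ is not an outcome of $\tau_n$, so $\tau$ and $\tau_n$ split at a prefix $h'$ of $\rho$. For large $m$,
\[
\cVal(h',\tau)\le\aVal(h',\tau_n)\le\aVal(h',\tau_m)=g(h'),
\]
contradicting $h'\in K$. Hence $K$ is safe, and Lemma~\ref{lem:basic}(2) applies.
\end{proof}

\subsection{Complete plans}

A plan can fail to be maximal because $\theta$ gives up a chance of cooperation, or because $g$ is too low. We repair the first defect here, and the second in the next subsection.

\begin{definition}
Let $\hope(q)$ be the supremum of the payoffs of the good lassos from $q$ and of the values of $g$ on the states reachable from $q$. The state $q$ is \emph{hopeful} if $\hope(q)>\aVal(q)$. It then has a \emph{witness}: a good lasso from $q$ of payoff greater than $\aVal(q)$, or a finite path from $q$ to a state where $g>\aVal(q)$. The state $q$ is \emph{settled} if $g(q)=\aVal(q)$ and its vertex is not promising. A plan is \emph{complete} if each state is hopeful or settled.
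\end{definition}

\begin{lemma}\label{lem:complete}
Every plan $(\theta,g)$ is dominated by a complete plan $(\theta',g')$. In a priority game we can also ensure the following.
\begin{itemize}
\item[$(\top)$] In the graph of $\theta'$, all infinite paths from a state with $\aVal=\max f$ have payoff $\max f$.
\end{itemize}
\end{lemma}
\begin{proof}
The strategy $\theta'$ follows $\theta$ as long as the state is hopeful. Call these states \emph{old}, and put $g'=g$ on them. At the first state that is not hopeful, with vertex $v$, it starts $\eta_v$. While playing some $\eta_v$, it \emph{restarts} with $\eta_u$ on reaching a vertex $u$ if
\begin{enumerate}
\item[(a)] $\aVal(u)>\aVal(v)$, or
\item[(b)] $u$ is promising, and no continuation under $\eta_v$ has payoff greater than $\aVal(u)$.
\end{enumerate}
This needs finite memory. Call the states that are not old \emph{new}, and put $g'=\aVal$ on them.

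\emph{This is a plan.} The map $g'$ is nondecreasing, since $g\le\aVal$, since $\eta_v$ visits only vertices of value at least $\aVal(v)$, and by rule (a). A bad path of old states visits exits infinitely often, as before. A bad path that reaches a new state has infinitely many restarts, by Lemma~\ref{lem:eta}(1). Almost all of them have $\aVal(u)=\aVal(v)$ and are caused by (b). At such a restart the abandoned strategy is $\aVal(u)$-flat, so the state is an exit.

\emph{It is complete.} A new state whose vertex $u$ is not promising is settled. If $u$ is promising, the strategy in use after a possible restart at $u$ has a lasso outcome of payoff greater than $\aVal(u)$. Along this lasso, (b) cannot apply before (a) does. So it is a good lasso of $\theta'$, or it leads to a state with $g'>\aVal(u)$. The state is hopeful.

Now let $q$ be old, and take a witness for $q$ in $(\theta,g)$. If all its states are hopeful, it is still a witness. Otherwise, its first state $q'$ that is not hopeful satisfies $g'(q')=\aVal(q')\ge\hope(q')>\aVal(q)$. So $q$ remains hopeful.

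\emph{It dominates $(\theta,g)$.} Let $L$ be safe for $(\theta,g)$. Let $K$ consist of the histories in $\widehat L$ that use only old states. Then $K$ is safe for $(\theta',g')$, and $\theta_L$ agrees with $\theta'$ on $K$. Let $h\in\partial K$. If $h$ ends in an old state, then $\theta_L$ quits at $h$, and $\cVal(h,\theta_L)=g'(h)$. Otherwise $h$ is not hopeful for $(\theta,g)$. Take a best outcome of $\theta_L$ through $h$ that is a lasso. It is a good lasso, or $\theta_L$ quits on it at or after $h$. Hence
\[
\cVal(h,\theta_L)\le\hope(h)\le\aVal(h)=g'(h).
\]
By Lemma~\ref{lem:basic}(2), $\theta_L\preceq\theta'_K$.

Finally, a state with $\aVal=\max f$ is new, and no restart occurs after it. This gives~$(\top)$.
\end{proof}

\subsection{Raising the guarantee}

Fix a complete plan $(\theta,g)$ with graph $Q$, and a finite set $\Lambda\subseteq\mathbb Q$ as follows. In a priority game, $\Lambda$ is the set of values of $f$. In a mean-payoff game, $\Lambda$ contains the values of $g$ and the mean weights of all simple cycles of $G$ and of $Q$. In both cases $g$ and $\aVal$ take values in $\Lambda$. The next lemma allows us to round payoffs to $\Lambda$.

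\begin{lemma}\label{lem:round}
Let $b^-<b$ be consecutive elements of $\Lambda$.
\begin{enumerate}
\item If a finite-memory strategy $\tau$ satisfies $b^-<\aVal(v,\tau)$ and $\cVal(v,\tau)\le b$, then there is a $b$-flat strategy from $v$.
\item Let $\rho$ be an infinite path of $Q$ with $p(\rho)<b$. Then there is a cycle $z$, made of states that $\rho$ visits infinitely often, such that $p(z^\omega)\le b^-$, and $z^\omega$ is good if $\rho$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
In a priority game, $\tau$ itself is $b$-flat, and $z$ can be any cycle through exactly the states that $\rho$ visits infinitely often. So consider a mean-payoff game.

(1) Let $H$ be the subgraph of $G$ induced by the vertices that $\tau$ can visit from $v$. The antagonist cannot leave $H$. The value of each vertex in the game on $H$ exceeds $b^-$ and lies in $\Lambda$, so it is at least $b$. Thus the protagonist has a positional strategy in $H$ under which all cycles have mean weight at least $b$. Negating the weights and using $\cVal(v,\tau)\le b$, he also has one under which all cycles have mean weight at most $b$.

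Let $s$ be the running sum of $w-b$. Play the first strategy when $s<0$ and the second when $s\ge0$. With $B=\max|w-b|$, the sum drops by at most $|V|B$ during a stretch of the first kind, and rises by at most $|V|B$ during a stretch of the second. Each maximal stretch starts with $|s|\le B$. So $s$ is bounded and takes finitely many values. The strategy has finite memory and is $b$-flat.

(2) The states that $\rho$ visits infinitely often induce a strongly connected graph, on which $g$ has a constant value $t$. Let $\mu^-,\mu^+\in\Lambda$ be its least and greatest cycle means. Then $\mu^-\le p(\rho)\le\mu^+$. Put $x=\max(t,\mu^-)$ if $\rho$ is good, and $x=\mu^-$ otherwise. Then $x\in\Lambda$ and $x\le p(\rho)<b$, so $x\le b^-$.

It remains to find a cycle of mean $x$. This is clear if $x\in\{\mu^-,\mu^+\}$. Otherwise, by repeating the extreme cycles, we get two cycles through a common state on which the sums of $w-x$ have opposite signs. The sums are rational, so a positive integer combination of the two cycles has sum~$0$.
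\end{proof}

\begin{definition}
For $q\in Q$ and $b\in\Lambda$ with $b>g(q)$, let $g^{q,b}$ equal $\max(g,b)$ on the states reachable from $q$, and $g$ elsewhere. It is a \emph{raise} of $g$ if $(\theta,g^{q,b})$ is a plan with the same good paths as $(\theta,g)$.
\end{definition}

A chain above our plan may improve on it after some histories and not after others, in a pattern that is not regular. The following lemma, which is the central step, turns any such improvement into a raise.

\begin{lemma}\label{lem:noraise}
A complete plan that has no raise is maximal.
\end{lemma}
\begin{proof}
Let $(\tau_n)$ be a chain that dominates the plan. Call a $\theta$-history \emph{open} if none of its prefixes, itself included, is settled. Call it \emph{relevant} if all its proper prefixes are open. By completeness, open histories are hopeful.

\medskip\noindent
\textbf{Claim 1.} \emph{Let $L$ be safe. For all large $n$, the strategy $\tau_n$ agrees with $\theta$ at all open histories of $L$, and $\aVal(h,\tau_n)\ge g(h)$ for all relevant $h\in L$.}

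Fix a witness for each hopeful state. Extend each hopeful $h\in L$ by the witness of its state, and add all prefixes of these extensions to $L$. The resulting set $L'$ is regular. Each of its branches is a branch of $L$ or ends in a good lasso, so $L'$ is safe. By construction and Lemma~\ref{lem:basic}(1), $\cVal(h,\theta_{L'})>\aVal(h)$ for all hopeful $h\in L$.

For large $n$ we have $\theta_{L'}\preceq\tau_n$. By Lemma~\ref{lem:split}, these strategies cannot split at an open history of $L$. The first assertion follows by induction on the length of the history. The second follows from $\aVal(h,\tau_n)\ge\aVal(h,\theta_{L'})\ge g(h)$.

\medskip
By Claim 1 for finite sets, the nondecreasing limit $\beta(h)=\lim_n\aVal(h,\tau_n)$ is defined for each relevant $h$, and $g(h)\le\beta(h)\le\aVal(h)$. It does not decrease as $h$ grows. If $h$ is relevant and settled, then $\beta(h)=g(h)$.

\medskip\noindent
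\textbf{Claim 2.} \emph{We have $\beta(h)=g(h)$ for all open $h$.}

Suppose not. For each open $h$ with $\beta(h)>g(h)$, round $\beta(h)$ up to $\Lambda$. Choose $h$ for which the result $b$ is greatest. Let $q$ be the state of $h$, and $b^-$ the predecessor of $b$ in $\Lambda$. Then $g(h)\le b^-<\beta(h)\le b$. We first show:
\begin{equation}\label{eq:ext}
\text{every $\theta$-history $h'$ extending $h$ with $g(h')<b$ is open, and } b^-<\beta(h')\le b.
\end{equation}
If $h'$ were not open, its first settled prefix $h''$ would extend $h$. Then $g(h'')=\beta(h'')>b^-$, and so $g(h')\ge b$, which is false. Thus $h'$ is open, and $g(h')\le b^-<\beta(h)\le\beta(h')$. The choice of $b$ gives $\beta(h')\le b$.

We now show that $g'=g^{q,b}$ is a raise, which is the desired contradiction. On an infinite path that meets no state reachable from $q$, or on which $g$ becomes at least $b$, the maps $g$ and $g'$ eventually coincide. On each remaining path, $g<b$ throughout and $g'$ is eventually $b$. If its payoff is at least $b$, it is good for both maps. So we must show that a remaining path of payoff less than $b$ is bad for $g$, and visits exits of $g'$ infinitely often.

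If this fails, Lemma~\ref{lem:round}(2) gives a lasso $\rho$ extending $h$, with $g<b$ throughout and $p(\rho)\le b^-$, which is good for $g$ or visits exits of $g'$ only finitely often. By~\eqref{eq:ext}, all its prefixes are open.

If $\rho$ is good, its prefixes form a safe set. By Claim 1, $\rho$ is an outcome of $\tau_n$ for all large $n$. Hence $\beta(h)\le b^-$, which is false.

Otherwise, take a prefix $h_1$ of $\rho$ that extends $h$ and lies beyond all its visits to exits of $g'$. By~\eqref{eq:ext}, some $\tau_n$ is compatible with $h_1$ and has $\aVal(h_1,\tau_n)>b^-$. So $\tau_n$ leaves $\rho$, at a prefix $h'$ that extends $h_1$. As $h'$ is open, $\tau_m$ agrees with $\theta$ at $h'$ for large $m$, and so it splits from $\tau_n$ there. Therefore
\[
b^-<\aVal(h',\tau_n)\le\cVal(h',\tau_n)\le\aVal(h',\tau_m)\le\beta(h')\le b.
\]
By Lemma~\ref{lem:round}(1), $h'$ ends in an exit of $g'$, contrary to the choice of $h_1$. This proves Claim~2.

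\medskip
By the two claims, $(\tau_n)$ matches the plan at every open history. Let $\tau$ be a member of $(\tau_n)$. If $K(\tau)$ contained a history that is not open, it would contain a relevant settled history $h$. For large $n$, Claim 1 gives $\aVal(h,\tau_n)=\aVal(h)$. Lemma~\ref{lem:eta}(2) then gives $\cVal(h,\tau)\le\cVal(h,\tau_n)=g(h)$, contradicting $h\in K(\tau)$. So Lemma~\ref{lem:capture} applies, and the plan dominates $\tau$.
\end{proof}

\begin{theorem}\label{thm:plans}
Every plan is dominated by a maximal plan, which in a priority game can be chosen to satisfy $(\top)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:complete}, fix $\Lambda$, and then apply raises for as long as possible. There are at most $|Q||\Lambda|$ of them. A raise changes neither $\theta$ nor the safe sets. By Lemma~\ref{lem:basic}(2), applied in the raised plan to the former strategy $\theta_L$ and the set $\widehat L$, the raised plan dominates the former one. A raise does not decrease $\hope$, and leaves $g$ unchanged on settled states, since $g\le\aVal$ in every plan. So completeness is preserved, and Lemma~\ref{lem:noraise} applies to the last plan.
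\end{proof}

\section{Uniform chains in $\omega$-regular and mean-payoff games}

\subsection{Parameterized automata and uniform chains}

We use two ways of assigning a cost to a finite or infinite word of \emph{labels}. The \emph{nested cost} of a word over $\N$ is the supremum, over odd $\ell$ and finite factors with no label above $\ell$, of the number of occurrences of $\ell$ in the factor. The \emph{additive cost} of a word over $\Z$ is the supremum of the sums of its finite factors, the empty one included.

Finiteness of either cost is prefix-independent. If an infinite word over finitely many labels has finite nested cost, its largest recurring label is even. For ultimately periodic words the converse holds too.

\begin{definition}
A \emph{parameterized automaton} consists of a \emph{green} and a \emph{red} Mealy automaton on a common memory $M$, and a labelling of $M\times V$. It is \emph{nested of index $i$} if it uses the nested cost and labels in $\{0,\dots,i\}$. It is \emph{additive} if it uses the additive cost.

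For $n\in\N$ it realizes the following strategy $\sigma_n$. As long as the word of labels seen so far, the current one included, has cost at most $n$, it uses the green update and move functions. From then on it uses the red ones. A chain $(\sigma_n)_{n\in\N}$ realized in this way is \emph{uniform}.
\end{definition}

A nested automaton of index $i$ runs with $\lceil i/2\rceil$ counters, all initially $n$. The label $2j$ resets counters $1,\dots,j$ to $n$. The label $2j-1$ decrements counter $j$ and resets the counters below it. An additive automaton has one energy counter, initially $n$ and capped at $n$, from which it subtracts each label. Both turn red when a counter would become negative.

Index $0$ gives single finite-memory strategies. Index $1$ means one counter that is never reset, which is the model of~\cite{BJPRV}.\footnote{In~\cite{BJPRV}, access to the counter depends on the memory state alone. The automata constructed in Theorem~\ref{thm:main} take this form if each label is stored and emitted one step later. This replaces the sets $L_n$ of that proof by $L_n\cup\partial L_n$, which are again safe and exhaustive.}

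Consider a finite graph with labelled nodes. A finite path is \emph{$n$-critical} if its cost exceeds $n$ and the costs of its proper prefixes do not. A \emph{pump} is a path with a factorization $xzy$ into nonempty parts, such that $x$ and $xz$ end in the same node, and:
\begin{itemize}
\item for the nested cost, the last label of $y$ is odd, occurs in $z$, and is the largest in $zy$;
\item for the additive cost, all nonempty suffixes of $z$ and of $y$ have positive sum.
\end{itemize}

\begin{lemma}\label{lem:pump}
\begin{enumerate}
\item If $xzy$ is a pump, then for all large $r$ the path $xz^ry$ is $n_r$-critical, where $n_r\to\infty$.
\item Given the graph and $k\in\N$, for all large $n$ every $n$-critical path is a pump with $|x|\ge k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The cost of $xz^ry$ tends to infinity. Factors inside $x$ contribute a bounded amount. In the nested case, let $\ell$ be the last label of $y$. A factor whose largest label is not $\ell$ also contributes a bounded amount: larger labels occur only in $x$, and a factor with only smaller labels contains no copy of $z$. In both cases, any other factor that is not a suffix contributes strictly more once it is extended to the end. So for large $r$ the last label increases the cost.

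(2) An $n$-critical path has a suffix that contributes more than $n$, while no proper prefix of that suffix does. In the nested case, mark the positions of this suffix that carry the odd label being counted. In the additive case, mark the positions at which its partial sum exceeds all earlier ones. The last position is marked, and the number of marks tends to infinity with $n$. So two marked positions, beyond the $k$-th position of the path and before the last, carry the same node. Cut the path after these two positions.
\end{proof}

\begin{lemma}\label{lem:limit}
Every uniform chain $(\sigma_n)$ is dominated by a plan.
\end{lemma}
\begin{proof}
Let $\theta$ be the strategy of the green automaton, and $Q$ its graph. For $q\in Q$, let $g(q)$ be the infimum of
\begin{enumerate}
\item[(i)] the payoffs of the infinite paths of finite cost from $q$, and
\item[(ii)] the payoffs of the outcomes of the red automaton, started in a state at which some pump from $q$ ends.
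\end{enumerate}
Let $h$ be a $\theta$-history with state $q$. Once $n$ is at least the cost of $h$, the strategy $\sigma_n$ is compatible with $h$ and agrees with $\theta$ at $h$, and $\aVal(h,\sigma_n)$ is nondecreasing in $n$.

Each number in (i) or (ii) is the payoff of an outcome of $\sigma_n$ through $h$ for infinitely many $n$; for (ii) this is Lemma~\ref{lem:pump}(1). By monotonicity, $\aVal(h,\sigma_n)\le g(q)$. Conversely, by Lemma~\ref{lem:pump}(2), for large $n$ each outcome of $\sigma_n$ through $h$ has a payoff listed in (i) or (ii). So $\aVal(h,\sigma_n)=g(h)$ for all large $n$. In particular $g$ is nondecreasing along edges, and its values are payoffs of lassos.

Let $\rho$ be a bad outcome of $\theta$, and $h$ any prefix at which $g$ has its eventual value $t$. Take $n$ with $\aVal(h,\sigma_n)=t$. Then $\sigma_n$ leaves $\rho$ at some $h'$ extending $h$, and splits there from $\sigma_m$ for large $m$. Hence
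\[
t\le\aVal(h',\sigma_n)\le\cVal(h',\sigma_n)\le\aVal(h',\sigma_m)=t,
\]
so $h'$ ends in an exit. Thus $(\theta,g)$ is a plan. The chain matches it at every $\theta$-history, and Lemma~\ref{lem:capture} concludes the proof.
\end{proof}

\begin{definition}\label{def:iota}
Let $f$ be a payoff map on $\{1,\dots,d\}$, and $t$ one of its values. If $\min f<t<\max f$, let $\lambda_t$ be the least nondecreasing map $\{1,\dots,d\}\to\N$ such that $\lambda_t(c)$ is even exactly when $f(c)\ge t$. Otherwise let $\lambda_t=0$. Put $\iota(f)=\max_t\lambda_t(d)$.
\end{definition}

\begin{example}\label{ex:iota}
If $f$ has two values, then $\iota(f)=0$. LimInf games have $\iota(f)\le1$. LimSup games with at least three payoffs have $\iota(f)=2$. The map $(2,0,1,0,1,\dots)$ on $d\ge3$ colours has $\iota(f)=d-1$.
\end{example}

\begin{theorem}\label{thm:main}
In a priority game with payoff map $f$, every uniform chain is dominated by a maximal chain realized by a nested automaton of index $\iota(f)$. In a mean-payoff game, every uniform chain is dominated by a maximal chain realized by an additive automaton.

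In particular, in every $\omega$-regular or mean-payoff game, each finite-memory strategy is dominated by an admissible finite-memory strategy or by a maximal uniform chain without a greatest member.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:limit} and Theorem~\ref{thm:plans}, the given chain is dominated by a maximal plan $(\theta,g)$, which satisfies $(\top)$ in a priority game. We label its graph $Q$ as follows.

In a priority game, a state $q$ of colour $c$ gets the label $\lambda_{g(q)}(c)$. A path is then good if and only if its largest recurring label is even. Indeed, this is the definition of $\lambda_t$ if the eventual value $t$ of $g$ is not extreme. If $t$ is extreme, the path is good, trivially for $t=\min f$ and by $(\top)$ for $t=\max f$.

In a mean-payoff game, a state $q$ with vertex $v$ gets the label $\kappa\,(g(q)-w(v))$, where $\kappa>0$ is a common denominator of the values of $g$.

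In both cases, infinite paths of finite cost are good. So the set $L_n$ of $\theta$-histories of cost at most $n$ is safe. Now let $L$ be any safe set. Form the product of $Q$ with a deterministic automaton for $L$, and keep the nodes reached by histories of $L$. Each cycle of this graph yields a branch of $L$, which is good, and $g$ is constant on the cycle. So each cycle has an even largest label in the first case, and a nonpositive sum in the second. Hence the cost is bounded on $L$, and $(L_n)$ is exhaustive.

Let the green automaton play $\theta$. Let the red one continue $\theta$ until the current state is an exit, and then play the flat strategy of that exit. This realizes $(\theta_{L_n})$, the chain of the plan. The last statement follows from Lemma~\ref{lem:eta}(3).
\end{proof}

\subsection{The number of counters is optimal}

\begin{theorem}\label{thm:lower}
For every payoff map $f$ there is a priority game with a positional strategy $s$ such that no nested automaton of index less than $\iota(f)$ realizes a maximal chain dominating $s$. There is a mean-payoff game with a positional strategy $s$ for which no nested automaton does so.
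\end{theorem}
\begin{proof}
We use a variant of the \emph{Help-me?} game. The protagonist owns only $v_0$, where he \emph{stops} by moving to a leaf of payoff $t$, or moves to $v_1$. From $v_1$ the antagonist moves to a leaf of payoff greater than $t$, or to one of $u_1,\dots,u_d$, each of which leads back to $v_0$. Leaves carry self-loops. We write the round $v_0v_1u_c$ as the letter $c$. The strategy $s$ stops at once.

For the first statement we may assume $\iota(f)>0$. Choose $t$ with $\lambda_t(d)=\iota(f)$. Give $u_c$ the colour $c$, give $v_0,v_1$ the colour $1$, and give the leaves colours of payoffs $t$ and $\max f$. For the second statement take $d=2$ and $t=0$. Give $u_1$ the weight $-1$, give $u_2$ and the better leaf the weight $1$, and give all other vertices the weight $0$.

Let $(\sigma_n)$ be a maximal chain dominating $s$. For large $n$, the strategy $\sigma_n$ guarantees $t$. We claim:
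\begin{equation}\label{eq:follow}
\text{each lasso over $\{1,\dots,d\}$ of payoff at least $t$ is an outcome of $\sigma_n$ for all large $n$.}
\end{equation}
The strategy $\theta$ that never stops forms a plan with $g=t$. This plan dominates each finite-memory strategy that guarantees $t$: apply Lemma~\ref{lem:basic}(2) to the set of $\theta$-histories at and before which that strategy does not stop. By maximality, $(\sigma_n)$ dominates the plan. Let $L$ be the set of prefixes of the lasso. At each prefix that ends in $v_0$, the strategy $\theta_L$ can still obtain more than $t$. So a strategy dominating $\theta_L$ does not stop there. This proves~\eqref{eq:follow}.

Suppose that a nested automaton with memory $M$ realizes $(\sigma_n)$. Every finite word extends to a lasso of payoff at least $t$, so by~\eqref{eq:follow} the green automaton never stops. Call a letter $c$ \emph{low} if $c^\omega$ has payoff less than $t$. Let $\rho$ be a lasso over $\{1,\dots,d\}$, and $e$ the largest recurring label of the green run on it.
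\begin{enumerate}
\item[(A)] If $e$ is even, then $p(\rho)\ge t$. Indeed, $\rho$ has finite cost, so it is an outcome of $\sigma_n$ for large $n$.
\item[(B)] If $e$ is odd and the loop of $\rho$ contains $c^{|M|}$ for a low letter $c$, then $p(\rho)<t$. Otherwise, for large $n$, the strategy $\sigma_n$ follows $\rho$ by~\eqref{eq:follow}, and turns red on it. Later it reads $c^{|M|}$ without stopping, and repeats a memory state while doing so. So it has an outcome ending in $c^\omega$, and does not guarantee $t$.
\end{enumerate}

The letters act on $M$ through the green automaton. Choose sets $S_d\supseteq\dots\supseteq S_1$ of reachable memory states, where $S_c$ is a bottom strongly connected component for the letters $1,\dots,c$. Let $e_c$ be the largest label in a round that starts in $S_c$ and reads a letter at most $c$. Then $e_1\le\dots\le e_d$. Let $z_c$ be a cycle in $S_c$ over the letters $1,\dots,c$ that uses all these rounds, and contains $j^{|M|}$ for each $j\le c$.

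In the priority game, a lasso with loop $z_c$ has payoff $f(c)$ and largest recurring label $e_c$. By (A), $e_c$ is odd if $c$ is low. By (B), $e_c$ is even if $c$ is not low but some smaller letter is. So $e_c$ and $\lambda_t(c)$ have the same parity from the first low letter on, and $\lambda_t$ vanishes before it. The minimality of $\lambda_t$ gives $e_d\ge\lambda_t(d)=\iota(f)$.

In the mean-payoff game, each of the factors $1^{|M|}$ and $2^{|M|}$ of $z_2$ contains a cycle of the green automaton. Repeating the first many times gives a lasso of negative payoff. Repeating the second gives a lasso of positive payoff. Both have largest recurring label $e_2$, so one of them contradicts (A) or (B).
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:lower} and Example~\ref{ex:iota} give the exact range of the original statement.

\begin{corollary}
The main theorem of~\cite{BJPRV}, with the automata defined there, holds in all priority games with payoff map $f$ if and only if $\iota(f)\le1$. It holds for LimInf games and fails for LimSup games with three payoffs. No fixed number of nested counters suffices for all $\omega$-regular games with three payoffs.
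\end{corollary}

Several counters without resets, as in~\cite{Pauly}, do not help in the LimSup game with $f=(0,1,2)$. By~\eqref{eq:follow}, $\sigma_n$ would follow $(1^{|M|}2)^\omega$ for large $n$. Its counters would eventually stop changing, and the argument for (B) would apply.

\subsection{Algorithmic properties}

In this subsection the input is a priority game, together with nested automata that are assumed to realize chains. The number of colours and the indices are part of the input.

\begin{theorem}\label{thm:dom}
It is decidable in \textsc{PTime} whether the chain $(\sigma_n)$ of one nested automaton is dominated by the chain $(\tau_m)$ of another.
\end{theorem}
\begin{proof}
We build a graph $W$ of polynomial size whose paths simulate one outcome of each automaton. For each component $i\in\{1,2\}$, a node stores a vertex, a memory state and a phase: green, turning or red. The turning phase lasts one step. It is entered nondeterministically, and guesses the first use of the red functions. A further bit records whether the two outcomes have parted. Until they part, the antagonist makes the same moves in both. The \emph{$i$-label} of a node is the label of automaton $i$, or $0$ if its phase is red. Note that turning nodes lie on no cycle.

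An infinite path is \emph{accepting} if the outcomes part and the first has the greater payoff. It is \emph{$n$-correct for $i$} if, with respect to the $i$-labels, either component $i$ stays green and the cost is at most $n$, or the prefix up to its turning node is $n$-critical. By Lemma~\ref{lem:split}, $\sigma_n\not\preceq\tau_m$ if and only if some accepting path is $n$-correct for $1$ and $m$-correct for $2$. As both sequences are chains, dominance fails if and only if, for infinitely many $n$, this happens for infinitely many $m$.

We claim that this is equivalent to the existence of an accepting lasso such that:
\begin{enumerate}
\item the largest $1$-label and the largest $2$-label of its loop are even;
\item for each component $i$ that turns, the prefix up to its turning node is a pump $x_iz_iy_i$ for the $i$-labels;
\item the largest $1$-label of $z_2$ is even, and $z_1,z_2$ do not overlap, as far as they exist.
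\end{enumerate}

Suppose that dominance fails. Take a large $n$, then a large $m$, and a corresponding path. Lemma~\ref{lem:pump}(2), applied to $W$, gives the pump of component $1$. For component $2$, apply it to the finite graph that also stores the counters of $\sigma_n$, frozen once component $1$ turns. Then $z_2$ restores these counters, so its largest $1$-label is even. If $z_1$ and $z_2$ overlap, duplicate one that starts first and use its first copy; both pumps survive. Finally, replace a tail of the path by a loop through exactly the nodes visited infinitely often. Condition 1 holds because each component has finite cost or eventually has label~$0$.

Conversely, take such a lasso. Repeating either cycle preserves acceptance and the other pump. First double $z_2$. By repeating $z_1$ and using Lemma~\ref{lem:pump}(1), we obtain, for infinitely many $n$, a lasso that is $n$-correct for $1$. If component $1$ does not turn, Condition 1 gives this directly. Fix such a lasso. By Condition 3, the counters of $\sigma_n$ have the same values after the first and the second copy of $z_2$. So further copies of $z_2$ preserve $n$-correctness for $1$. They give $m$-correctness for $2$ for infinitely many $m$. If component $2$ does not turn, we use Condition 1 again. This proves the claim.

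Such a lasso can be guessed node by node, while storing a constant number of nodes, labels and colours. So its existence is decidable in nondeterministic logarithmic space, and hence in \textsc{PTime}.
\end{proof}

\begin{theorem}\label{thm:maxdec}
In polynomial time with an oracle for parity games, one can compute from a nested automaton realizing a chain $C$ an automaton of index $\iota(f)$ realizing a maximal chain that dominates $C$, and decide whether $C$ is maximal. Conversely, solving parity games reduces to deciding maximality. For LimInf and LimSup games, and so for generalised safety/reachability games, no oracle is needed.
\end{theorem}
\begin{proof}
We follow the proof of Theorem~\ref{thm:main}. The objectives $p\ge b$ and $p=b$ are parity conditions. So the oracle yields $\aVal$ and the vertices that admit $b$-flat strategies. It also yields positional optimal and flat strategies, by deleting edges one at a time. If $f$ is monotone, these objectives need only three priorities, and the games are solvable in polynomial time.

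All other steps are graph searches. In Lemma~\ref{lem:limit}, the payoffs in (i) are those of the reachable cycles with an even largest label. A pump from $q$ ends in $q'$ if and only if $q'$ has an odd label $\ell$ and can be reached, through labels at most $\ell$ and in at least one step, from a cycle with largest label $\ell$ that is reachable from $q$. Promising vertices and hopeful states are found by searching for reachable cycles with a given largest colour. Lemma~\ref{lem:complete} adds $O(|V|^2)$ memory states.

There are at most $|Q|d$ raises, and at most $|Q|d$ candidates for each. A candidate is a raise if and only if no cycle changes from good to bad and no bad cycle avoids its exits. This is again a search for cycles with a given largest colour.

We obtain a maximal chain $C^*\sqsupseteq C$. The chain $C$ is maximal if and only if $C^*\sqsubseteq C$, which Theorem~\ref{thm:dom} decides.

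For the converse, view a parity game as a priority game with payoffs $0$ and $2$. Add an initial vertex where the protagonist either enters this game or moves to a leaf of payoff $1$. Moving to the leaf is a maximal constant chain if and only if he has no winning strategy in the parity game.
\end{proof}

A polynomial algorithm for mean-payoff games, to which parity games reduce, is stated in the recent preprint~\cite{LXF}. It would remove the oracle altogether. None of our proofs relies on it.

\section{Conclusions and outlook}

In $\omega$-regular and mean-payoff games, uniform chains have the property that justifies admissibility in boolean games: each of them is dominated by a maximal one. For $\omega$-regular payoffs, the counting that this requires is measured exactly by $\iota(f)$, and maximality can be decided at the cost of solving parity games.

We have not treated the decision problems for additive automata, nor the test of whether a nested automaton realizes a chain. Payoffs without optimal finite-memory strategies, such as mean-payoff parity, need a different kind of automaton. The first part of the proof of Lemma~\ref{lem:limit} uses only prefix-independence, and shows that the payoff guaranteed along a uniform chain is eventually constant. So in a one-player game with such a payoff and no best finite-memory strategy, no uniform chain is maximal. We leave open which automata describe maximal chains for these payoffs.

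\end{document}
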